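\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Homotopy Types of Gromov--Hausdorff Clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The metric spaces at finite Gromov--Hausdorff distance from a given space $X$ form a moduli space $[X]$, called the cloud of $X$. Gromov asserted that every cloud is contractible. We show that this fails already for a locally finite tree, and that the homotopy types of clouds are exactly those of complete length spaces. We also prove that the assertion does hold for Gromov's example $X=\R^n$, and for every normed space.
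\end{abstract}

\subjclass[2020]{53C23, 51F30, 55P15}
\keywords{Gromov--Hausdorff distance, cloud, contractibility, rough isometry, bottleneck distance}
\maketitle

\section{Introduction}

The Gromov--Hausdorff distance $\dGH$ turns the isometry classes of compact metric spaces into a complete metric space. This space is contractible, since multiplying all distances by $\lambda\in[0,1]$ shrinks every compact space to a point; see \cite{Ishiki} for its finer topology. Between unbounded spaces the distance may be infinite. The class of all metric spaces therefore splits into pieces, each consisting of the spaces at finite distance from a given space $X$. As in \cite{BT}, we call such a piece the \emph{cloud} of $X$ and denote it by $[X]$.

Gromov considered these moduli spaces in \cite[Chapter~3]{Gromov}, with $X=\R^n$ as his example, and stated without proof that they are complete and contractible. Bogaty and Tuzhilin \cite{BT} proved completeness. They also found that rescaling cannot give contractibility in general, because $\lambda X$ may lie outside $[X]$. Rescaling does preserve $[\R^n]$, and $\lambda Y\to\R^n$ as $\lambda\to0$ for every $Y\in[\R^n]$. Even there it is not a homotopy: Mikhailov \cite{Mikhailov} showed that $\dGH(\Z^n,\lambda\Z^n)\geq 1/2$ for all $\lambda>1$. To our knowledge, the contractibility problem has remained open, both in general and for $\R^n$.

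In this article we settle both cases. The general assertion is false, and the counterexample is a family of combs. For $t\in\R/\Z$, let
\[
C_t=\{(x,0):x\geq0\}\cup\{(x,y): x\in t+\Z,\ 0\leq y\leq x\}\subset\R^2,
\]
with its path metric. Each $C_t$ is a locally finite metric tree.

\begin{theorem}[Non-contractibility]\label{thm:comb}
The map $t\mapsto C_t$ is an isometric embedding of $\R/\Z$ into $[C_0]$, and its image is a $1$-Lipschitz retract of $[C_0]$. In particular, $[C_0]$ is not simply connected.
\end{theorem}

The retraction restricts to any subclass containing the combs. Hence the assertion cannot be repaired by admitting only proper spaces, geodesic spaces, or trees. Our second result shows that much more than a circle can occur.

\begin{theorem}[Universality]\label{thm:universal}
For every complete length space $K$ there is a metric space $X$ such that $[X]$ contains an isometric copy of $K$ as a strong deformation retract, with a $1$-Lipschitz retraction. If $K$ is separable, then $X$ and all spaces in the copy of $K$ may be taken countable and proper.
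\end{theorem}

\begin{corollary}\label{cor:types}
A non-empty topological space is homotopy equivalent to a cloud if and only if it is homotopy equivalent to a complete length space. In particular, every connected CW complex is homotopy equivalent to a cloud, and every group is the fundamental group of a cloud.
\end{corollary}

For the example that Gromov singled out, his assertion is correct.

\begin{theorem}[Contractibility]\label{thm:normed}
For every real normed space $V$, the cloud $[V]$ strongly deformation retracts to the point $V$. In particular, $[\R^n]$ is contractible.
\end{theorem}

Our starting point is the study of the bottleneck distance by Che, Galaz-Garc\'ia, Guijarro, Membrillo Solis and Valiunas \cite{CGGMV}. Their key observation is that an infinite multiset can absorb an extra point by shifting along a sequence, at a cost equal to the largest step and not to the sum of the steps. They apply it to convergent sequences and obtain distinct diagrams at distance zero. We apply it to an arithmetic progression. As $t$ runs from $0$ to $1$, every tooth of $C_t$ moves to the place of the next one and a new tooth enters at the origin, so the shift becomes the monodromy of a loop of length one. Two further devices of \cite{CGGMV} reappear below: a single ultrafilter is used to choose infinitely many limits consistently, and Cauchy sequences are lifted through nearly optimal matchings.

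The invariant that detects the loop is an analogue of spectral flow \cite{APS}, and it uses the familiar integer flux of a bounded-displacement bijection (compare \cite[Appendix~C]{Kitaev}). For Theorem~\ref{thm:universal} we replace the action of $\Z$ on $\R$ by an action on an $\R$-tree, supplied by Berestovskii and Plaut \cite{BP}. Theorem~\ref{thm:normed} relies on the stability of approximate isometries of Banach spaces \cite{HU,SV}. Other recent work on clouds concerns their metric geometry \cite{BIT,Steiner,Vikhrov}. For instance, Vikhrov \cite{Vikhrov} constructed two bounded spaces without a midpoint. Theorem~\ref{thm:universal} yields proper spaces with the same property (see Example~\ref{ex:midpoint}).

A cloud, as described above, is a proper class. To work with ordinary metric spaces, we fix an infinite cardinal $\kappa$, not smaller than the density of $X$, and admit into $[X]$ only spaces of density at most $\kappa$. The theorems hold for every such $\kappa$. Our constructions and estimates do not involve $\kappa$, so they apply equally to the full class. We point out that the contraction in Theorem~\ref{thm:normed} may pass through non-proper spaces. We do not decide whether the proper spaces in $[\R^n]$ form a contractible subspace.

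Section~\ref{s:prelim} fixes terminology and provides the paths from which our homotopies are built. Theorem~\ref{thm:comb} is proved in Section~\ref{s:comb}, Theorem~\ref{thm:universal} and Corollary~\ref{cor:types} in Section~\ref{s:universal}, and Theorem~\ref{thm:normed} in Section~\ref{s:normed}.

\section{Preliminaries}\label{s:prelim}

A \emph{space} will be a non-empty set with a finite-valued pseudometric. Standard facts on the Gromov--Hausdorff distance can be found in \cite{BBI}. We fix a non-principal ultrafilter $\omega$ on $\NN=\{0,1,\dots\}$.

\begin{defn}
A \emph{correspondence} between spaces $Y$ and $Y'$ is a set $R\subseteq Y\times Y'$ that projects onto both factors. If $(y,y')\in R$, we call $y$ and $y'$ \emph{partners}. We put
\[
\dis R=\sup\{|d(y,z)-d(y',z')|:(y,y'),(z,z')\in R\},\qquad \dGH(Y,Y')=\tfrac12\inf_R\dis R.
\]
The \emph{cloud} $[X]$ is the metric space formed by the spaces $Y$ of density at most $\kappa$ with $\dGH(X,Y)<\infty$, where spaces at distance zero are identified. A map $\iota\colon Y\to Z$ is a \emph{rough isometry} if $|d(\iota y,\iota y')-d(y,y')|$ and $\dist(z,\iota(Y))$ are bounded.
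\end{defn}

\begin{defn}
A \emph{chart} of $Y\in[X]$ is a correspondence $S\subseteq Y\times X$ of finite distortion. Its \emph{fibre} over $U\subseteq X$ is the set of partners of points of $U$. The \emph{transition} between charts $S$ and $S'$ of $Y$ is
\[
S'S^{-1}=\{(x,x'):(y,x)\in S\text{ and }(y,x')\in S'\text{ for some }y\}.
\]
If $R\subseteq Y\times Y'$ is a correspondence of finite distortion, the \emph{transported chart} of $Y'$ is
\[
R_*S=\{(y',x):(y,y')\in R\text{ and }(y,x)\in S\text{ for some }y\}.
\]
\end{defn}

The following facts are immediate from the definitions.
\begin{enumerate}
\item[(F1)] We have $\dis(S'S^{-1})\leq\dis S+\dis S'$ and $\dis R_*S\leq\dis R+\dis S$. Moreover, $(R^{-1})_*R_*S\supseteq S$.
\item[(F2)] The relation $R$ restricts to a correspondence between the fibres of $S$ and of $R_*S$ over any non-empty set. So the infimum and the supremum of the distances between two fibres change by at most $\dis R$ under transport.
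\item[(F3)] If $(y,x)\in S$, then adding $(y_1,x)$ to $S$ raises the distortion by at most $d(y,y_1)$.
\end{enumerate}

We will meet functions that satisfy the triangle inequality only up to a bounded error. Given $k\colon Z\times Z\to\R$, put
\[
\widehat k(z,z')=\sup_{w\in Z}|k(z,w)-k(z',w)|.
\]

\begin{lem}\label{lem:kernel}
If $|k-d|\leq\eta$ for some pseudometric $d$, then $\widehat k$ is a pseudometric and $|\widehat k-d|\leq2\eta$. If two such functions $k,k'$ differ by at most $\eps$ along a correspondence, then $\widehat k,\widehat{k'}$ differ by at most $2\eps$ along it.
\end{lem}

\begin{proof}
The function $\widehat k$ is a supremum of pseudometrics. Changing $k$ by at most $\eps$ changes each of them by at most $2\eps$. Finally, $\widehat d=d$.
\end{proof}

The next proposition joins roughly isometric spaces by a path that depends continuously on the rough isometry.

\begin{prop}\label{prop:path}
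To each rough isometry $\iota\colon Y\to Z$ one can assign a continuous path $H_t(\iota)$, $t\in[0,3]$, from $Y$ to $Z$ in their cloud, with the following properties.
\begin{enumerate}
\item If $\iota$ preserves distances and has dense image, then the path is constant.
\item Let $\iota'\colon Y'\to Z'$ be another rough isometry. Let $R\subseteq Y\times Y'$ and $Q\subseteq Z\times Z'$ be correspondences of distortion at most $\eps$ with $(\iota\times\iota')(R)\subseteq Q$. Then $\dGH(H_t(\iota),H_t(\iota'))\leq4\eps$ for all $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\co Z$ be the set of finitely supported probability measures on $Z$, with the pseudometric
\[
d(\mu,\nu)=\sup_{z\in Z}\Big|\int d(z,\cdot)\,d(\mu-\nu)\Big|.
\]
This is the convex hull of the Kuratowski embedding. It is a convex subset of a seminormed space, it contains $Z$ isometrically, and its density is at most $\kappa$. Put $A=\iota(Y)$, $h=\sup_{z\in Z}\dist(z,A)$ and $N_r=\{\mu\in\co Z:\dist(\mu,A)\leq r\}$. Moving along segments towards $A$ shows that the Hausdorff distance between $N_r$ and $N_s$ is at most $|r-s|$. Define
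\[
H_t(\iota)=\begin{cases}(Y,\,(1-t)d_Y+t\,\iota^*d_Z)&\text{if }0\leq t\leq1,\\ N_{(t-1)h}&\text{if }1\leq t\leq2,\\ N_{(3-t)h}\cup Z&\text{if }2\leq t\leq3.\end{cases}
\]
Since $N_0$ is the closure of $A$ and $Z\subseteq N_h$, this is a continuous path from $Y$ to $Z$. Property (1) is clear, and so is (2) for $t\leq1$.

For $t\geq1$, relate $\mu\in\co Z$ to $\mu'\in\co Z'$ if they are the marginals of a finitely supported probability measure on $Q$. This is a correspondence of distortion at most $2\eps$ that extends $Q$. We may therefore place $\co Z$ and $\co Z'$ in a common space so that related points are at distance at most $\eps$. For related points, $|\dist(\mu,A)-\dist(\mu',A')|\leq2\eps$. Also $|h-h'|\leq\eps$. Thus, for $s\in[0,1]$, a point of $N_{sh}$ is related to a point of $N'_{sh'+3\eps}$, and so is at distance at most $4\eps$ from $N'_{sh'}$. A point of $Z$ is at distance at most $\eps$ from $Z'$. By symmetry, (2) follows.
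\end{proof}

Each homotopy below will be continuous in time for every $Y$, and Lipschitz in $Y$ with a constant independent of time. Such an assignment respects the identification of spaces at distance zero and is jointly continuous.

\section{Non-contractibility: Proof of Theorem~\ref{thm:comb}}\label{s:comb}

We first show that a change of chart permutes the long teeth of $C_0$, and then that it alters their average excess length by an integer. Write $o=(0,0)$ and $|p|=d(o,p)$. For $n\geq1$, let $e_n=(n,n)$ be the tip of the $n$th tooth. Then $|e_n|=2n$, and $d(e_n,e_m)=2\max(n,m)$ for $n\neq m$.

\begin{lem}\label{lem:tips}
Let $R$ be a correspondence of finite distortion between $C_0$ and itself. There is a bijection $\sigma$ between cofinite sets of positive integers such that $|\sigma(n)-n|$ is bounded, as are the distances $d(p,e_{\sigma(n)})$ for $(e_n,p)\in R$ and $d(p,e_n)$ for $(p,e_{\sigma(n)})\in R$.
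\end{lem}

\begin{proof}
Add $(o,o)$ to $R$, and let $\eta>0$ bound the resulting distortion. Let $n>4\eta$ and $(e_n,p)\in R$. Suppose that $p$ is not within $3\eta$ of a tip. Moving up a tooth or along the base ray, we find $q'$ with $d(p,q')=3\eta$ and $|q'|=|p|+3\eta$. If $(q,q')\in R$, then $d(e_n,q)\leq4\eta$ and $|q|\geq|p|+2\eta\geq2n+\eta$. But the first inequality puts $q$ on the $n$th tooth, where $|q|\leq2n$. Hence $d(p,e_m)\leq3\eta$ for some $m$. Comparing distances to $o$ gives $|m-n|\leq2\eta$.

Since the distance from $e_m$ to the other tips tends to infinity, $\sigma(n):=m$ does not depend on $p$ when $n$ is large. The same argument for $R^{-1}$ gives a map $\sigma'$. If $(q,e_{\sigma(n)})\in R$, then $q$ is within $4\eta$ of $e_n$ and within $3\eta$ of $e_{\sigma'\sigma(n)}$. So $\sigma'\sigma(n)=n$ for large $n$, and likewise $\sigma\sigma'(n)=n$. It remains to restrict $\sigma$ to large integers.
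\end{proof}

For a bounded real sequence $(a_n)$, put $\MM_n\,a_n=\lim_{N\to\omega}\frac1N\sum_{n=1}^N a_n$. This mean is linear and positive, and it ignores finitely many terms, which may therefore be left undefined.

\begin{lem}\label{lem:flux}
Let $\sigma$ be a bijection between cofinite sets of positive integers with $|\sigma(n)-n|$ bounded. Then $\MM_n\,a_{\sigma(n)}=\MM_n\,a_n$ for every bounded sequence, and $\MM_n(\sigma(n)-n)\in\Z$.
\end{lem}

\begin{proof}
The symmetric difference of $\{1,\dots,N\}$ and its image has bounded size, which proves the first claim. Let $F$ and $F'$ be the complements of the domain and of the range. For large $N$, counting the integers up to $N$ gives
\[
\#\{n:n\leq N<\sigma(n)\}-\#\{n:\sigma(n)\leq N<n\}=\#F'-\#F.
\]
Summing over $N\leq L$, we obtain $\sum_{n\leq L}(\sigma(n)-n)=L(\#F'-\#F)+O(1)$.
\end{proof}

Let $S$ be a chart of $Y\in[C_0]$, and let $Y_n$ be its fibre over the upper half of the $n$th tooth. For $n\neq m$, put $D_S(n,m)=\sup\{d(y,y'):y\in Y_n,\ y'\in Y_m\}$. Since $|D_S(n,m)-2\max(n,m)|\leq\dis S$, we may define
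\[
\Theta(Y,S)=\MM_n\,\MM_m\big(\tfrac12D_S(n,m)-m\big).
\]

\begin{lem}\label{lem:theta}
For any two charts $S,S'$ of $Y$, we have $\Theta(Y,S)-\Theta(Y,S')\in\Z$.
\end{lem}

\begin{proof}
Let $\sigma$ be given by Lemma~\ref{lem:tips} for $S'S^{-1}$, and let $\eta>\dis S$. If $y\in Y_n$ and $y'\in Y_m$ have $S$-partners at distances $\alpha$ and $\beta$ below $e_n$ and $e_m$, then
\[
d(y,y')\leq2\max(n,m)-\alpha-\beta+\eta\leq D_S(n,m)-\alpha-\beta+2\eta.
\]
Thus $D_S(n,m)$ may be computed using only pairs with $\alpha,\beta\leq3\eta$. The $S'$-partners of such points lie at uniformly bounded distance from $e_{\sigma(n)}$ and $e_{\sigma(m)}$. For large $n$ and $m$ they therefore lie in the upper halves of those teeth, and $D_S(n,m)\leq D_{S'}(\sigma(n),\sigma(m))$. By symmetry, equality holds for all large $n\neq m$. Lemma~\ref{lem:flux} now gives
\[
\Theta(Y,S)=\MM_n\,\MM_m\big(\tfrac12D_{S'}(\sigma(n),\sigma(m))-\sigma(m)\big)+\MM_m(\sigma(m)-m)\in\Theta(Y,S')+\Z.\qedhere
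\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
By Lemma~\ref{lem:theta}, $\Theta(Y):=\Theta(Y,S)+\Z$ does not depend on $S$. By (F2), $|\Theta(Y,S)-\Theta(Y',R_*S)|\leq\frac12\dis R$. So $\Theta\colon[C_0]\to\R/\Z$ is well defined and $1$-Lipschitz.

For real $s\leq t$, the translate $C_s+(t-s,0)$ is a subtree of $C_t$, and every point of $C_t$ is within $t-s$ of it. Hence $t\mapsto C_t$ is $1$-Lipschitz on $\R/\Z$. For $0\leq t<1$, the nearest-point projection of $C_t$ onto $C_0+(t,0)$ gives a chart $S$ with $D_S(n,m)=2\max(n,m)+2t$. Therefore $\Theta(C_t)=t$. As both maps are $1$-Lipschitz, $t\mapsto C_t$ is isometric, and $Y\mapsto C_{\Theta(Y)}$ is the required retraction.
\end{proof}

\section{Universality: Proofs of Theorem~\ref{thm:universal} and Corollary~\ref{cor:types}}\label{s:universal}

Let $K$ be a complete length space, and let $\nu$ be the larger of $\aleph_0$ and the density of $K$. We begin with two lemmas on $\R$-trees, whose distance we denote by $|p-q|$.

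\begin{lem}\label{lem:quotient}
There exist a complete $\R$-tree $T$, a group $G$ acting on $T$ by isometries, a dense $G$-invariant set $D\subseteq T$, and a surjection $\pi\colon T\to K$, such that $\#G,\#D\leq\nu$ and
\begin{equation}\label{eq:quotient}
d_K(\pi p,\pi q)=\inf_{g\in G}|p-gq|\qquad(p,q\in T).
\end{equation}
\end{lem}

\begin{proof}
By \cite[Theorem~1]{BP}, every length space is the metric quotient of an $\R$-tree by a group of isometries. That is, there are $T_1$, $G_1$ and a surjection $\pi\colon T_1\to K$ satisfying \eqref{eq:quotient}. Start with a subset of $T_1$ of size at most $\nu$ whose image is dense. Repeatedly add midpoints, countably many group elements approaching the infimum in \eqref{eq:quotient} for each pair of points, and translates under the group generated so far. After countably many rounds we have a subgroup $G$ and a $G$-invariant set $D$, both of size at most $\nu$, such that $D$ is closed under midpoints and \eqref{eq:quotient} holds on $D$. The completion $T$ of $D$ is an $\R$-tree, and the action, the map $\pi$ and \eqref{eq:quotient} extend to it by continuity.

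Surjectivity follows by the lifting argument of \cite[Section~4]{CGGMV}. Given $a\in K$, choose $p_n\in D$ with $d_K(\pi p_n,a)<2^{-n}$. Replacing the $p_n$ successively by translates, we may assume that $|p_n-p_{n+1}|<2^{1-n}$. Then $\pi(\lim p_n)=a$.
\end{proof}

The next lemma is an explicit form, for trees, of the canonical retraction onto a tight span \cite{Dress}.

\begin{lem}\label{lem:centre}
Let $o_\alpha\in T$ and $r_\alpha\in\R$, and suppose that $\psi(z)=\sup_\alpha(|z-o_\alpha|-r_\alpha)$ is finite and bounded below on $T$. Then $\psi(z)=|z-c|+\inf\psi$ for a unique $c\in T$, the \emph{centre} of $\psi$. The centres of two such functions satisfy $|c-c'|\leq\sup|\psi-\psi'|$.
\end{lem}

\begin{proof}
Let $m=\inf\psi$. Then $|o_\alpha-o_\beta|\leq(r_\alpha+m)+(r_\beta+m)$ for all $\alpha,\beta$. Complete $\R$-trees are hyperconvex \cite{Kirk}, so the closed balls of radii $r_\alpha+m$ about the points $o_\alpha$ have a common point $c$. Thus $\psi(z)\leq|z-c|+m$.

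Let $z\neq c$, and take $z'\in[c,z]$ with $|z'-c|=t>0$. Choose $\alpha$ with $|z'-o_\alpha|-r_\alpha>m-t$. As $|c-o_\alpha|-r_\alpha\leq m$, we have $z'\notin[c,o_\alpha]$. Hence $z'\in[o_\alpha,z]$, and $\psi(z)\geq|z-z'|+m-t$. Letting $t\to0$ gives the formula. Finally, $2|c-c'|=(\psi'-\psi)(c)+(\psi-\psi')(c')$.
\end{proof}

We now construct the spaces. Regard $\nu$ as an ordinal. Let $(s_\alpha)_{\alpha<\nu}$ list the elements of $G$, and let $(z_\alpha)_{\alpha<\nu}$ list those of $D$, each at least twice. Let $G$ act on $I=G\times\nu$ by left multiplication, and put $o_i=gz_\alpha$ for $i=(g,\alpha)$. Consider the $G$-invariant relations
\[
E_1=\{((g,\alpha),(g,\beta)):g\in G,\ \alpha<\beta<\nu\},\qquad E_2=\{((g,\alpha+1),(gs_\alpha,0)):g\in G,\ \alpha<\nu\}.
\]
Set $\chi(i,i)=0$, and $\chi(i,j)=\frac12+\frac18\mathbf 1_{E_1}(i,j)+\frac14\mathbf 1_{E_2}(i,j)$ for $i\neq j$. A permutation of $I$ that preserves $\chi$ preserves both relations. Since well-orders are rigid, it has the form $(g,\alpha)\mapsto(\theta(g),\alpha)$, and $E_2$ forces $\theta(gs)=\theta(g)s$. It is therefore given by an element of $G$.

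If $\nu=\aleph_0$, let $\rho((g,\alpha),(h,\beta))=d_G(g,h)+|\alpha-\beta|$, where $d_G$ is a left-invariant metric with finite balls on the countable group $G$. Otherwise, let $\rho=0$. For $p\in T$, define a pseudometric on $I$ by $\rho_p(i,i)=0$ and
\[
\rho_p(i,j)=\rho(i,j)+|p-o_i|+|p-o_j|\qquad(i\neq j).
\]
Let $X=I\times\NN$, and call $n$ the \emph{level} of $(i,n)$. For distinct points $x=(i,n)$ and $x'=(j,m)$ with $n\leq m$, put
\[
d_p(x,x')=d_p(x',x)=\rho_p(i,j)+\begin{cases}10^m+10^n\chi(i,j)&\text{if }n<m,\\10^m&\text{if }n=m.\end{cases}
\]
The second summand lies between $\max(10^n,10^m)$ and $10^n+10^m$, so it satisfies the triangle inequality. Thus $X_p=(X,d_p)$ is a metric space, in which a point of level $n$ is at distance at least $10^n$ from all other points. If $\nu=\aleph_0$, its balls are finite. Letting $G$ act on the factor $I$, we have
\begin{equation}\label{eq:equivariance}
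d_{gp}(gx,gx')=d_p(x,x'),\qquad |d_p-d_q|\leq2|p-q|.
\end{equation}
In particular, all the spaces $X_p$ lie in one cloud, which we denote by $[X]$. We write $\dis_p$ for distortion measured with $d_p$; its finiteness does not depend on $p$.

\begin{lem}\label{lem:rigid}
Let $R$ be a correspondence between $X_p$ and itself with $\eta=\dis_pR<\infty$. There are $g\in G$ and $N\in\NN$ such that $x'=gx$ whenever $(x,x')\in R$ and one of $x,x'$ has level at least $N$. If $g=1$, then $d_p(x,x')\leq4\eta$ for all $(x,x')\in R$.
\end{lem}

\begin{proof}
Choose $N\geq2$ with $10^{N-1}>\eta$. Suppose that a point $x$ of level $n\geq N$ has a partner $x'=(j,m)$ with $m<n$. Some point is at distance exactly $10^{n-1}$ from $x'$, namely $(j,n-1)$ if $m<n-1$, and $(j,0)$ otherwise. The distance from $x$ to a partner of that point lies in $(0,10^n)$, which is impossible. By symmetry, $R$ preserves each level $n\geq N$. Distinct points of such a level are more than $\eta$ apart, so $R$ acts on it by a permutation $\sigma_n$ of $I$.

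The distance from $(i,n)$ to $(j,n+1)$ equals $10^{n+1}$ if $i=j$, and exceeds $10^{n+1}+\eta$ otherwise. Hence $\sigma_n=\sigma$ does not depend on $n\geq N$. The same distances show that, for fixed $i,j$, the quantity $10^n|\chi(i,j)-\chi(\sigma i,\sigma j)|$ is bounded in $n$. So $\sigma$ preserves $\chi$ and is given by some $g\in G$.

Now let $g=1$, let $x=(i,n)$ and $x'=(j,m)$ be distinct partners, and take $L>\max(n,m,N)$. If $i\neq j$, comparing the distances from $x$ and $x'$ to $(i,L)$, and then to $(j,L)$, gives
\[
\rho_p(i,j)+\tfrac12 10^m\leq\eta,\qquad\rho_p(i,j)+\tfrac12 10^n\leq\eta.
\]
Hence $d_p(x,x')\leq4\eta$. If $i=j$, comparing the distances to $(l,L)$ for some $l\neq i$ gives $|10^n-10^m|\leq2\eta$. Hence $d_p(x,x')=10^{\max(n,m)}\leq4\eta$.
\end{proof}

Call two charts of $Y\in[X]$ \emph{parallel} if their fibres $Y_x$ over $x$ coincide for all $x$ of sufficiently high level. This happens exactly when Lemma~\ref{lem:rigid} assigns $g=1$ to their transition. By that lemma, $G$ acts transitively on the parallel classes of charts of $Y$, and a chart containing $S$ is parallel to $S$. Consequently, by (F1), transport along a correspondence $R$ of finite distortion sends each class $\FF$ into a class $R_*\FF$, and transport along $R^{-1}$ sends $R_*\FF$ back into $\FF$.

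\begin{lem}\label{lem:retraction}
To each $Y\in[X]$ and each parallel class $\FF$ one can assign a point $c(Y,\FF)\in T$ so that:
\begin{enumerate}
\item $c(Y,g\FF)=g\,c(Y,\FF)$ for $g\in G$;
\item $|c(Y,\FF)-c(Y',R_*\FF)|\leq\frac12\dis R$ for each correspondence $R\subseteq Y\times Y'$ of finite distortion;
\item $c(X_p,\FF)=p$ if $\FF$ is the class of the identity.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W=\{(i,j):i\neq j,\ o_i=o_j\}$. This set is $G$-invariant, and every point of $D$ equals $o_i$ for some $(i,j)\in W$. Take $S\in\FF$, and put
\[
r_{ij}=\tfrac12\lim_{n\to\omega}\big(\dist(Y_{(i,n)},Y_{(j,n)})-10^n-\rho(i,j)\big),\qquad\psi(z)=\sup_{(i,j)\in W}(|z-o_i|-r_{ij}).
\]
For $(i,j)\in W$ and $p\in T$, the terms under the limit are within $\dis_pS$ of $2|p-o_i|$. So the limit exists, and it depends only on $\FF$. As $D$ is dense, $\sup_W(|z-o_i|-|p-o_i|)=|z-p|$, and therefore
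\[
\big|\psi(z)-|z-p|\big|\leq\tfrac12\dis_pS.
\]
Let $c(Y,\FF)$ be the centre of $\psi$. The last inequality gives (3), and the invariance of $W$ and $\rho$ gives (1). By (F2), transport changes each $r_{ij}$ by at most $\frac12\dis R$, so (2) follows from Lemma~\ref{lem:centre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By \eqref{eq:quotient} and \eqref{eq:equivariance}, the formula $e(\pi p)=X_p$ defines a $1$-Lipschitz map $e\colon K\to[X]$. By Lemma~\ref{lem:retraction}, $r(Y)=\pi(c(Y,\FF))$ does not depend on $\FF$ and defines a $1$-Lipschitz map $r\colon[X]\to K$ with $r\circ e=\mathrm{id}$. Hence $e$ is isometric. It remains to find a homotopy from the identity to $e\circ r$ that fixes $e(K)$.

Given $Y$, choose $\FF$ and put $c=c(Y,\FF)$. Let $k$ be the symmetric function on pairs of points of $Z=Y\sqcup X$ that equals $d_Y$ on $Y$, equals $d_c$ on $X$, and satisfies
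\[
k(y,x)=\inf\{d_c(x',x)+4\dis_cS:\ S\in\FF,\ (y,x')\in S\}.
\]
Fix $S_0\in\FF$. Let $f\colon Z\to X$ be the identity on $X$ and send each $y\in Y$ to an $S_0$-partner. If $(y,x')\in S\in\FF$, then $d_c(x',f(y))\leq4(\dis_cS+\dis_cS_0)$ by Lemma~\ref{lem:rigid}. This bounds $k$ from below, and the choice $S=S_0$ bounds it from above. We obtain
\begin{equation}\label{eq:coupling}
|k-f^*d_c|\leq4\dis_cS_0.
\end{equation}
By Lemma~\ref{lem:kernel}, the inclusions of $Y$ and of $X_c$ into $(Z,\widehat k)$ are rough isometries. By (F3), $\widehat k\leq4d_Y$ on $Y$, so $Z$ has density at most $\kappa$. Proposition~\ref{prop:path} provides a path from $Y$ to $Z$ and, after reversal, one from $Z$ to $X_c=e(r(Y))$. We concatenate them.

Replacing $\FF$ by $g\FF$ changes these data by an isometry, so the path does not depend on $\FF$. If $Y=X_p$, we may take $S_0$ to be the identity. Then $c=p$ and $k=f^*d_c$ by \eqref{eq:coupling}, so the path is constant.

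Finally, let $R\subseteq Y\times Y'$ have distortion $\eps<\infty$, and use the class $R_*\FF$ for $Y'$. Then $|c-c'|\leq\eps/2$, so $|d_c-d_{c'}|\leq\eps$ and $\dis_{c'}R_*S\leq\dis_cS+2\eps$. The analogous inequality holds for $R^{-1}$. Thus $k$ and $k'$ differ by at most $9\eps$ along $Q=R\sqcup\mathrm{id}_X$, and $Q$ has distortion at most $18\eps$ for $\widehat k$ and $\widehat{k'}$. By Proposition~\ref{prop:path}(2), the two paths are at distance at most $72\eps$ at all times. Hence the paths form a homotopy.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:types}]
Clouds are complete by \cite{BT}, since a limit of spaces of density at most $\kappa$ again has density at most $\kappa$. They are also length spaces \cite{BIT}: interpolating the two pseudometrics linearly on a correspondence $R$ gives a path of length at most $\frac12\dis R$. Together with Theorem~\ref{thm:universal}, this proves the first statement.

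A connected CW complex is homotopy equivalent to a simplicial complex, and hence to the triangulated mapping telescope $L$ of the skeleta of that complex. The complex $L$ has no infinite increasing chain of simplices, so it is complete for the $\ell^1$-metric in barycentric coordinates. This metric topology has the same homotopy type as the weak topology \cite{Dowker}. If $\|x-y\|_1<2$, the two segments joining $x$ and $y$ to the normalized coordinatewise minimum of $x$ and $y$ lie in $L$, and each has length at most $\|x-y\|_1$. So the induced length metric is complete and defines the same topology. Finally, every group is the fundamental group of a connected CW complex.
\end{proof}

\begin{example}
Let $K$ be the wedge of circles of lengths $1/n$, $n\geq1$, with its length metric. Theorem~\ref{thm:universal} gives a cloud with arbitrarily short essential loops at one point. This cloud is not semilocally simply connected.
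\end{example}

\begin{example}\label{ex:midpoint}
Let $K$ consist of two points $a,b$ joined by arcs of lengths $1+1/n$, $n\geq1$. Then $e(a)$ and $e(b)$ are countable proper spaces at Gromov--Hausdorff distance $1$. They have no midpoint among all metric spaces, since $r$ would send it to a midpoint of $a$ and $b$ in $K$.
\end{example}

\section{Contractibility: Proof of Theorem~\ref{thm:normed}}\label{s:normed}

We will deform each $Y\in[V]$ into a space $P(Y)$ on which $V$ acts by translations, and show that rescaling is continuous for these spaces. A space is at distance zero from its completion, so we may assume that $V$ is a Banach space.

We use the following theorem of \v{S}emrl and V\"ais\"al\"a \cite{SV}, which extends that of Hyers and Ulam \cite{HU}. If a map $q\colon V\to V$ changes distances by at most $\eta$, and $\dist(v,q(V))$ is bounded on $V$, then there is a surjective linear isometry $U$ with $\|q(a)-q(0)-Ua\|\leq2\eta$ for all $a\in V$.

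Call two charts $S,S'$ of $Y\in[V]$ \emph{parallel} if $\|a-b\|$ is bounded for $(a,b)\in S'S^{-1}$. As before, a chart containing $S$ is parallel to $S$, and transport along $R$ and $R^{-1}$ gives mutually inverse bijections between parallel classes.

\begin{lem}\label{lem:charts}
The group of surjective linear isometries of $V$ acts transitively on the parallel classes of charts of $Y$. If $S,S'$ are parallel and $(a,b),(a',b')\in S'S^{-1}$, then
\[
\|(b-b')-(a-a')\|\leq6(\dis S+\dis S').
\]
\end{lem}

\begin{proof}
Put $\eta=\dis S+\dis S'$, and choose a map $q$ whose graph lies in $S'S^{-1}$. It changes distances by at most $\eta$, and $\|b-q(a)\|\leq\eta$ for $(a,b)\in S'S^{-1}$. The theorem above applies and gives $\|b-q(0)-Ua\|\leq3\eta$ for all such pairs. So $US$ is parallel to $S'$. If $S$ is parallel to $S'$, then the linear map $U-\mathrm{id}$ has bounded range and thus vanishes. The estimate follows.
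\end{proof}

Fix a parallel class $\FF$. On $Y\times V$, define
\[
k\big((y,v),(y',v')\big)=\sup\big\{\|a+v-a'-v'\|-6\dis S:\ S\in\FF,\ (y,a),(y',a')\in S\big\},
\]
and let $P(Y)=(Y\times V,\widehat k)$. Fix $S_0\in\FF$ and a map $f\colon Y\to V$ whose graph lies in $S_0$. Lemma~\ref{lem:charts} bounds $k$ from above, and the choice $S=S_0$ bounds it from below. We obtain
\begin{equation}\label{eq:P}
\Big|k\big((y,v),(y',v')\big)-\|f(y)+v-f(y')-v'\|\Big|\leq6\dis S_0.
\end{equation}
By Lemma~\ref{lem:kernel}, $P(Y)$ is a space and $\iota_Y\colon y\mapsto(y,0)$ is a rough isometry $Y\to P(Y)$. By (F3), $\widehat k((y,v),(y',v'))\leq6d(y,y')+\|v-v'\|$, so $P(Y)$ has density at most $\kappa$. Replacing $\FF$ by $U\FF$ changes $P(Y)$ by the isometry $(y,v)\mapsto(y,Uv)$, which is compatible with $\iota_Y$.

For $\lambda>0$, let $P_\lambda(Y)$ be $P(Y)$ with all distances multiplied by $\lambda$, and put $P_0(Y)=V$.

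\begin{lem}\label{lem:scaling}
For all $\lambda,\mu\geq0$, we have $\dGH(P_\lambda(Y),P_\mu(Y))\leq6|\lambda-\mu|\dis S_0$.
\end{lem}

\begin{proof}
For $\lambda\geq0$, define on $Y\times V$
\[
k_\lambda\big((y,u),(y',u')\big)=\sup\big\{\|u-u'+\lambda(a-f(y)-a'+f(y'))\|-6\lambda\dis S\big\},
\]
where $S,a,a'$ range as in the definition of $k$. For $\lambda>0$, the bijection $(y,v)\mapsto(y,\lambda(f(y)+v))$ carries $\lambda k$ to $k_\lambda$. Also $k_0=\|u-u'\|$. Hence $(Y\times V,\widehat{k_\lambda})$ represents $P_\lambda(Y)$ for every $\lambda\geq0$.

Fix two points of $Y\times V$, and let $\varphi(\lambda)$ be the value of $k_\lambda-k_0$ on them. The function $\varphi$ is convex on $[0,\infty)$, being a supremum of convex functions. By \eqref{eq:P}, $|\varphi(\lambda)|\leq C\lambda$, where $C=6\dis S_0$. The bound near $0$ shows that all slopes of $\varphi$ are at least $-C$, and the bound at infinity shows that they are at most $C$. Thus $|k_\lambda-k_\mu|\leq C|\lambda-\mu|$, and Lemma~\ref{lem:kernel} completes the proof.
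\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normed}]
Join $Y$ to $P(Y)$ by the path $H_t(\iota_Y)$ of Proposition~\ref{prop:path}. Then follow $P_\lambda(Y)$ as $\lambda$ decreases from $1$ to $0$. The resulting path ends at $V$, does not depend on $\FF$, and is continuous by Lemma~\ref{lem:scaling}. If $Y=V$, we may take $S_0$ to be the identity, and the path is constant by \eqref{eq:P} and Lemma~\ref{lem:scaling}.

Let $R\subseteq Y\times Y'$ have distortion $\eps<\infty$, and use the class $R_*\FF$ for $Y'$. By (F1), the functions $k$ and $k'$ differ by at most $6\eps$ along $Q=R\times\mathrm{id}_V$. So $Q$ is a correspondence between $P(Y)$ and $P(Y')$ of distortion at most $12\eps$. The paths of $Y$ and $Y'$ are therefore at distance at most $48\eps$ during the first stage, by Proposition~\ref{prop:path}(2), and at most $6\eps$ during the second. Hence they form a homotopy from the identity of $[V]$ to the constant map $V$, which fixes $V$ throughout.
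\end{proof}

\end{document}
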